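\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Multispike solutions without nondegeneracy]{Multispike solutions of the three-dimensional Brezis--Nirenberg problem without nondegeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study positive solutions of $\Delta u+\lambda u+u^5=0$ that vanish on the boundary of a smooth bounded domain in $\R^3$. Blow-up at $k$ points is possible only at a critical point of a function built from the Green function, with $\lambda$ tending to the critical value. We prove that blow-up does occur at every compact component of the critical set with nontrivial Conley homology, whatever the sign of the critical value. Such a component exists for every $k$ in every non-contractible domain. Criticality alone is sufficient in a generic domain, but for every $k$ we construct a domain in which it is not.
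\end{abstract}

\maketitle

\section{Introduction}

\noindent
This paper deals with the Brezis--Nirenberg problem
\[
(\wp_\lambda)\quad
\left\{
\begin{aligned}
&\Delta u+\lambda u+u^5=0,\quad u>0&&\text{in }\Omega,\\
&u=0&&\text{on }\partial\Omega,
\end{aligned}
\right.
\]
in a smooth bounded domain $\Omega\subset\R^3$. Solutions can exist only if $\lambda<\lambda_1$, the first Dirichlet eigenvalue of $-\Delta$, and we allow this whole range. We ask at which points, and for which $\lambda$, there are solutions that resemble a sum of $k$ bubbles
\[
w_{\mu,\zeta}(x)=\frac{\alpha\,\mu^{1/2}}{(\mu^2+|x-\zeta|^2)^{1/2}},\qquad \alpha=3^{1/4}.
\]

Let $G_\lambda$ be the Dirichlet Green function of $-\Delta-\lambda$, let $\Gamma(x)=\frac1{4\pi|x|}$, and let $g_\lambda(x)=\lim_{y\to x}(\Gamma(x-y)-G_\lambda(x,y))$ be the Robin function. Brezis and Nirenberg \cite{BN} found least energy solutions for $\lambda$ in an interval $(\lambda^*,\lambda_1)$ with $\lambda^*>0$, and Druet \cite{D} identified $\lambda^*$ by the equation $\min g_{\lambda^*}=0$. Del Pino, Dolbeault and Musso \cite{DDM} built solutions with one bubble at a zero of $g_{\lambda_0}$ that is a strict local minimum or a nondegenerate critical point.

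Solutions with several bubbles were obtained, as $\lambda\downarrow0$, by Musso and Pistoia \cite{MP1} in dimensions five and higher. Pistoia, Rago and Vaira \cite{PRV} treated dimension four under a Brouwer degree condition. In dimension three the existence theorem is due to Musso and Salazar \cite{MS}. To describe it, let $\Omega_k^*$ be the set of $\zeta=(\zeta_1,\dots,\zeta_k)\in\Omega^k$ with distinct entries, and put
\[
M_\lambda(\zeta)_{ij}=\begin{cases}g_\lambda(\zeta_i)&i=j,\\-G_\lambda(\zeta_i,\zeta_j)&i\ne j,\end{cases}
\qquad \psi_\lambda(\zeta)=\det M_\lambda(\zeta).
\]
They assume that $\lambda_0\in(0,\lambda_1)$ and $\zeta^0\in\Omega_k^*$ satisfy
\begin{itemize}
\item[(i)] $M_{\lambda_0}(\zeta^0)$ is singular and positive semidefinite,
\item[(ii)] $\nabla\psi_{\lambda_0}(\zeta^0)=0$,
\item[(iii)] $\det D^2\psi_{\lambda_0}(\zeta^0)\neq0$,
\item[(iv)] $\partial_\lambda\psi_\lambda(\zeta^0)<0$ at $\lambda=\lambda_0$,
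\end{itemize}
and obtain solutions with $k$ bubbles near $\zeta^0$ as $\lambda\downarrow\lambda_0$. A separate argument based on symmetry gives them examples in thin annuli; see also Mancini, Rago and Vaira \cite{MRV}.

We say that a sequence of solutions $u_n$ of $(\wp_{\lambda_n})$ \emph{concentrates at} $\zeta^0\in\Omega_k^*$ if $\lambda_n$ has a limit $\lambda_0\in(-\infty,\lambda_1)$ and
\[
\Bigl\|u_n-\sum_{i=1}^kw_{\mu_{i,n},\zeta_{i,n}}\Bigr\|_{H^1(\Omega)}\to0,\qquad \zeta_{i,n}\to\zeta_i^0,\quad\mu_{i,n}\to0,\quad\frac{\mu_{i,n}}{\mu_{j,n}}\le C .
\]
By the work of Druet and Laurain \cite{DL} and K\"onig and Laurain \cite{KL}, every unbounded sequence of solutions with $\lambda_n\to\lambda_0<\lambda_1$ has a subsequence of this kind, and (i) and (ii) hold at the limit. The blow-up rate is also computed in \cite{KL}. Two questions remain. Are (i) and (ii) sufficient? And in which domains does concentration at $k$ points take place?

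In order to answer them, we observe that for each $\zeta\in\Omega_k^*$ there is exactly one number $\ell(\zeta)\in(-\infty,\lambda_1)$ for which the least eigenvalue of $M_{\ell(\zeta)}(\zeta)$ is zero. The function $\ell$ is real analytic. Conditions (i)--(iii) say that $\zeta^0$ is a nondegenerate critical point of $\ell$ at level $\lambda_0$, and (iv) follows from (i); see Lemma~\ref{lem:ell}. Let $v(\zeta)$ be the positive unit vector in the kernel of $M_{\ell(\zeta)}(\zeta)$, and set
\[
p(\zeta)=\sum_i v_i^4,\qquad q(\zeta)=\int_\Omega\Bigl(\sum_iv_i\,G_{\ell(\zeta)}(x,\zeta_i)\Bigr)^2dx .
\]

Let $K$ be a compact connected component of the critical set of $\ell$. By analyticity, $\ell$ is constant on $K$ and has no other critical points near $K$. Hence $K$ is an isolated invariant set for the flow of $-\nabla\ell$. We call $K$ \emph{essential} if its Conley index has nontrivial homology. This is so for nondegenerate critical points, for sets of local minima or maxima, and whenever $\nabla\ell$ has nonzero degree around $K$. It is also so for nondegenerate critical manifolds, including circles, whose degree is zero.

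\begin{theorem}\label{thm1}
Let $k\ge1$, let $K$ be an essential component, and let $\lambda_0=\ell(K)$.
\begin{itemize}
\item[(a)] Suppose $\lambda_0\ne0$. If $|\eps|$ is small and $\lambda_0\eps>0$, then $(\wp_{\lambda_0+\eps})$ has a solution
\begin{equation}\label{form}
u=\sum_{i=1}^kw_{\mu_i,\zeta_i}+O(|\eps|^{1/2})\quad\text{in }L^\infty(\Omega)\cap H^1(\Omega),
\end{equation}
where, as $\eps\to0$, we have $\dist(\zeta,K)\to0$ and
\[
\mu_i=\frac{4\,q(\zeta)\,v_i(\zeta)^2}{\lambda_0\,p(\zeta)}\,\eps\,(1+o(1)).
\]
\item[(b)] For any value of $\lambda_0$ and every small $\eps>0$, there are $\lambda=\lambda_0+o(1)$ and a solution of $(\wp_\lambda)$ with $\int_\Omega u^2=\eps$. It has the form \eqref{form}, with $\dist(\zeta,K)\to0$ and $\eps/C\le\mu_i\le C\eps$.
\end{itemize}
\end{theorem}

Part (a) contains the theorem of \cite{MS}, and its rate agrees with \cite{KL}. Multispike solutions of prescribed mass, as in (b), were constructed in dimensions six and higher by Lv, Zeng and Zhou \cite{LZZ}.

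The advantage of our hypothesis is that it can be checked with no knowledge of the Green function. Recall that a smooth bounded domain in $\R^3$ is non-contractible exactly when $H_n(\Omega;\Q)\ne0$ for $n=1$ or $n=2$. Indeed, if both groups vanish then $\partial\Omega$ is a sphere, and $\Omega$ is a ball by Alexander's theorem.

\begin{theorem}\label{thm2}
Let $\Omega$ be non-contractible. Then for every $k\geq1$ there is an essential component in $\Omega_k^*$, and hence a sequence of solutions concentrating at exactly $k$ points. The level $\lambda^{(k)}$ of the component can be located as follows.
\begin{itemize}
\item[(a)] If $H_n(\Omega;\Q)\ne0$ with $n\in\{1,2\}$, one can take $-Ck^{2/n}\le\lambda^{(k)}\le-k^{2/n}/C$ for all large $k$.
\item[(b)] Let $\Omega_0$ be a tubular neighborhood of a smooth closed embedded curve or surface $\Sigma$. If $\Sigma\subset\Omega\subset\Omega_0$ and the volume of $\Omega$ is small, depending on $k$ and $\Omega_0$, one can take $\lambda^{(k)}>0$.
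\end{itemize}
\end{theorem}

Thus every annulus and every solid torus carries solutions with any number of bubbles, and part (b) frees the example of \cite{MS} from all symmetry. It also follows that, in a non-contractible domain, the number of pairs $(\lambda,u)$ that solve $(\wp_\lambda)$ with $\int u^2=\eps$ tends to infinity as $\eps\to0$. Some assumption on $\Omega$ is needed, since solutions in a ball are radial \cite{GNN}. The earlier multi-bubble results for negative $\lambda$ that we know of concern $\lambda\uparrow0$ in higher dimensions, in domains with a small hole \cite{MP2,MRV}.

Our last result decides whether (iii) can simply be erased. For $h\in C^\infty(\partial\Omega)$ with $\sup|h|$ small, let $\Omega_h$ be the domain bounded by the normal graph of $h$.

\begin{theorem}\label{thm3}
\begin{itemize}
\item[(a)] For a residual set of $h$, the following holds in $\Omega_h$ for all $k$: some sequence of solutions concentrates at $\zeta^0$ if and only if $\nabla\ell(\zeta^0)=0$.
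\item[(b)] For every $k\ge1$ there are a smooth bounded domain $\Omega$, a number $\lambda_0\in(0,\lambda_1)$ and a point $\zeta^0\in\Omega_k^*$ satisfying \textup{(i)}, \textup{(ii)} and \textup{(iv)}, such that no sequence of solutions concentrates at $\zeta^0$.
\end{itemize}
\end{theorem}

We do not classify the inessential components that carry solutions. When $\lambda_0=0$, we also do not determine the sign of $\lambda$ in Theorem~\ref{thm1}(b).

The proofs rest on a Lyapunov--Schmidt reduction in the manner of \cite{Rey,BLR}. From \cite{MS} we take the observation that the error improves when $(\mu_i^{1/2})_i$ is close to the kernel of $M_\lambda(\zeta)$. Analyticity was first used in place of nondegeneracy in \cite{KL}, for the blow-up rate. The topology behind Theorem~\ref{thm2} goes back to Bahri and Coron \cite{BC}, and the linking and boundary arguments are adapted from \cite{DFM,DKM}. Theorem~\ref{thm3}(a) follows the transversality method of \cite{MiP,BMP}.

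Section~\ref{sec:matrix} collects the properties of $\ell$. The reduction occupies Sections~\ref{sec:exp}--\ref{sec:red}, and Theorem~\ref{thm1} is proved in Section~\ref{sec:crit}. Section~\ref{sec:top} contains the proof of Theorem~\ref{thm2}, and Sections~\ref{sec:gen} and~\ref{sec:tube} that of Theorem~\ref{thm3}.

\section{The interaction matrix}\label{sec:matrix}

\noindent
We split the Green function as
\[
G_\lambda(x,y)=\Phi_\lambda(x-y)-H_\lambda(x,y),\qquad\Phi_\lambda(x)=\frac{\cos(\sqrt\lambda\,|x|)}{4\pi|x|}.
\]
The function $\Phi_\lambda$ is entire in $\lambda$, and $H_\lambda(x,x)=g_\lambda(x)$. The function $H_\lambda$ is symmetric, solves $\Delta H+\lambda H=0$ in each variable, and is holomorphic in $\{\operatorname{Re}\lambda<\lambda_1\}$. It is therefore annihilated by the elliptic operator $\Delta_x+\Delta_y+\partial_\lambda\partial_{\bar\lambda}+2\lambda$, so it is real analytic in $(\lambda,x,y)$; compare \cite{KL}.

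By the Perron--Frobenius theorem, the least eigenvalue $\sigma(\lambda,\zeta)$ of $M_\lambda(\zeta)$ is simple and is the only eigenvalue with a positive eigenvector. We write $v(\lambda,\zeta)$ for this eigenvector, of unit length. Both $\sigma$ and $v$ are analytic.

\begin{lemma}\label{lem:ell}
We have $\partial_\lambda\sigma<0$, and $\sigma(\cdot,\zeta)$ has exactly one zero $\ell(\zeta)$. The function $\ell$ is analytic, and at $\lambda=\ell(\zeta)$,
\begin{equation}\label{gradell}
v^T\partial_\lambda M_\lambda\, v=-q,\qquad v^T\nabla_\zeta M_\lambda\, v=q\,\nabla\ell .
\end{equation}
Near the graph of $\ell$, the function $\psi_\lambda(\zeta)$ is the product of $\ell(\zeta)-\lambda$ and a positive analytic function.
\end{lemma}

\begin{proof}
The resolvent identity gives
\begin{equation}\label{Mdot}
\partial_\lambda M_\lambda(\zeta)_{ij}=-\int_\Omega G_\lambda(x,\zeta_i)G_\lambda(x,\zeta_j)\,dx\qquad\text{for all }i,j.
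\end{equation}
Hence $\partial_\lambda\sigma=v^T\partial_\lambda M_\lambda v<0$. As $\lambda\uparrow\lambda_1$ we have $\sigma\le g_\lambda(\zeta_1)\to-\infty$. For $\lambda=-\kappa^2$ with $\kappa\ge0$, the maximum principle yields
\begin{equation}\label{yukawa}
G_\lambda(x,y)=\frac{e^{-\kappa|x-y|}}{4\pi|x-y|}-h(x,y),\qquad g_\lambda(x)=\frac\kappa{4\pi}+h(x,x),
\end{equation}
with $0<h(x,y)\le(4\pi\dist(y,\partial\Omega))^{-1}$. So $\sigma>0$ for large $\kappa$. The remaining claims follow from the implicit function theorem and the positivity of the other eigenvalues at $\lambda=\ell(\zeta)$.
\end{proof}

\begin{lemma}\label{lem:sep}
Let $k\ge2$ and $r=\min_{i\ne j}|\zeta_i-\zeta_j|$. Then $\ell(\zeta)\ge-C_0r^{-2}$ with an absolute constant $C_0$. For each compact $X\subset\Omega$ there is $r_X>0$, independent of $k$, such that $\ell(\zeta)\le-(4r)^{-2}$ if $\zeta\in X^k$ and $r<r_X$.
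\end{lemma}

\begin{proof}
At most $Cm^2$ of the points lie at a distance between $mr$ and $(m+1)r$ from $\zeta_i$. Take $\kappa=A/r$ with $A$ so large that $C\sum_{m\ge1}m^2e^{-Am}<A$. Then $M_{-\kappa^2}(\zeta)$ is strictly diagonally dominant by \eqref{yukawa}, which proves the first claim.

If $|\zeta_i-\zeta_j|=r$ and $\kappa=1/(4r)$, then \eqref{yukawa} gives
\[
g_\lambda(\zeta_i)+g_\lambda(\zeta_j)-2G_\lambda(\zeta_i,\zeta_j)\le\frac{1/4-e^{-1/4}}{2\pi r}+C_X .
\]
This is negative for small $r$, and then $\sigma(-\kappa^2,\zeta)<0$.
\end{proof}

\section{Energy expansion for a sum of bubbles}\label{sec:exp}

\noindent
We write $w_i=w_{\mu_i,\zeta_i}$, $\Lambda_i=\mu_i^{1/2}$ and $\mu=\sum_i\mu_i$. Powers of vectors are taken componentwise. In Sections~\ref{sec:exp}--\ref{sec:red} we fix $\delta>0$ and assume that $\mu$ is small and
\begin{equation}\label{adm}
\dist(\zeta_i,\partial\Omega)>2\delta,\quad|\zeta_i-\zeta_j|>2\delta\ \ (i\neq j),\quad\mu_i>\delta\mu,\quad-\delta^{-1}<\lambda<\lambda_1-\delta .
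\end{equation}
Constants depend only on $\Omega$, $k$ and $\delta$. The norm of $H_0^1(\Omega)$ is $\|\cdot\|$, and that of $L^s(\Omega)$ is $\|\cdot\|_s$.

Let $\chi\in C_c^\infty(B_\delta(0))$ be radial, with $0\le\chi\le1$ and $\chi=1$ on $B_{\delta/2}(0)$. Put $\chi_i=\chi(\cdot-\zeta_i)$ and $B_i=B_\delta(\zeta_i)$, and define
\[
f_i=\chi_iw_i^5,\qquad U_i=\int_\Omega G_\lambda(\cdot,y)f_i(y)\,dy,\qquad V=\sum_iU_i,\qquad E=V^5-\sum_if_i .
\]
Thus $\Delta V+\lambda V+V^5=E$. The solutions of $(\wp_\lambda)$ are the nonzero critical points in $H_0^1(\Omega)$ of
\[
J_\lambda(u)=\frac12\int_\Omega(|\nabla u|^2-\lambda u^2)-\frac16\int_\Omega u_+^6 .
\]
We use the scale invariant derivatives $D_{i0}=\mu_i\partial_{\mu_i}$ and $D_{il}=\mu_i\partial_{\zeta_{i,l}}$ for $l=1,2,3$, and the quantities
\[
a_1=8\pi^2\alpha^2,\qquad\beta=|M_\lambda(\zeta)\Lambda|+\mu^{3/2}\le C\mu^{1/2}.
\]

\begin{lemma}\label{lem:exp}
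We have
\begin{align}
\nabla_\Lambda J_\lambda(V)&=2a_1\Bigl(M_\lambda\Lambda+\frac\lambda4\Lambda^3\Bigr)+O(\mu\beta+\mu^{5/2}|\log\mu|),\label{e1}\\
\nabla_\zeta J_\lambda(V)&=a_1\Lambda^T\nabla_\zeta M_\lambda\,\Lambda+O(\beta^2+\mu^3|\log\mu|).\label{e2}
\end{align}
Moreover, for $l=1,2,3$,
\begin{equation}\label{err}
\|E\|_{6/5}+\|D_{il}E\|_{6/5}\le C\mu^{1/2}\beta,\qquad\|D_{i0}E\|_{6/5}\le C\mu .
\end{equation}
\end{lemma}

\begin{proof}
Write $r=|x-\zeta_i|$. In $\Omega$ we have $w_i\ge\mu^{1/2}/C$, $|D_{i0}w_i|\le Cw_i$ and $|\nabla w_i|\le Cw_i/(\mu+r)$. We also use that
\[
\|w_i^4\|_{6/5}\le C\mu^{1/2},\qquad\|rw_i^4\|_{6/5}\le C\mu^{3/2},
\]
and that $\int_\Omega r^jw_i^4$ is $O(1)$, $O(\mu)$, $O(\mu^2|\log\mu|)$, $O(\mu^2)$ for $j=-1,0,1,2$ respectively.

\emph{Step 1: the shape of $V$.} If $\Delta h+\lambda h=0$ in $B_i$, the mean value formula gives
\begin{equation}\label{mvp}
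\int f_ih=m_ih(\zeta_i),\qquad\int(D_{i0}f_i)h=(D_{i0}m_i)h(\zeta_i),
\end{equation}
where $m_i=\int f_i\,\frac{\sin(\sqrt\lambda r)}{\sqrt\lambda r}$. Since $\int_{\R^3}w_i^5=4\pi\alpha\Lambda_i$,
\[
m_i=4\pi\alpha\Lambda_i+O(\mu^{5/2}|\log\mu|),\qquad D_{i0}m_i=2\pi\alpha\Lambda_i+O(\mu^{5/2}|\log\mu|).
\]
By \eqref{mvp}, $U_i=m_iG_\lambda(\cdot,\zeta_i)$ outside $B_i$. In all of $\Omega$ we have $U_i=w_i+\pi_i$, where
\[
\pi_i=\rho_i-m_iH_\lambda(\cdot,\zeta_i),\qquad\rho_i=(\Phi_\lambda-\Gamma)*f_i-\Gamma*\bigl((1-\chi_i)w_i^5\bigr).
\]
The function $\rho_i$ is radial about $\zeta_i$. The kernel $\Phi_\lambda-\Gamma=-\frac\lambda{8\pi}|x|+O(|x|^3)$ is locally Lipschitz, and the last convolution is $O(\mu^{5/2})$ together with its derivatives. Hence, in $\Omega$,
\begin{gather}
\rho_i=-\frac\lambda{8\pi}\,|\cdot|*w_i^5+O(\mu^{1/2}r^3+\mu^{5/2})=O\bigl(\mu^{1/2}(\mu+r)\bigr),\label{rho}\\
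|\pi_i|+|\nabla\pi_i|+|D_{i0}\pi_i|+|\nabla_{\zeta_i}\pi_i|\le C\mu^{1/2}.\label{pi}
\end{gather}
In $B_i$ we may write $V=w_i+R_i$ and $R_i=\rho_i+h_i$, where
\[
h_i=-m_iH_\lambda(\cdot,\zeta_i)+\sum_{j\ne i}m_jG_\lambda(\cdot,\zeta_j).
\]
This function solves $\Delta h_i+\lambda h_i=0$ in $B_i$. With $m=(m_1,\dots,m_k)$,
\begin{equation}\label{hi}
h_i(\zeta_i)=-(M_\lambda m)_i,\qquad-2m_i\nabla h_i(\zeta_i)=m^T\nabla_{\zeta_i}M_\lambda\,m .
\end{equation}
In particular $|R_i|\le C(\beta+\mu^{1/2}r)\le Cw_i$ in $B_i$.

\emph{Step 2: the error.} We have $E=O(\mu^{5/2})$ outside the balls, and
\begin{equation}\label{Eloc}
E=5\chi_iw_i^4R_i+O(w_i^3R_i^2+\mu^{5/2})\quad\text{in }B_i .
\end{equation}
This gives the bound on $\|E\|_{6/5}$, and also $\|E\|_1\le C(\mu\beta+\mu^{5/2}|\log\mu|)$. Next,
\[
D_{il}E=5(V^4-\chi_iw_i^4)D_{il}w_i+5V^4D_{il}\pi_i .
\]
For $l=0$ this is $O(\mu^{1/2}\sum_jw_j^4)$. For $l\geq1$ it is $O(w_i^4(|R_i|+\mu^{3/2}))$ in $B_i$, up to a term $O(\mu^{5/2})$, and it is $O(\mu^{3/2}V^4)$ elsewhere. This proves \eqref{err}.

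\emph{Step 3: the energy.} Let $D$ stand for $D_{i0}$ or $\nabla_{\zeta_i}$. Then
\[
D[J_\lambda(V)]=-\int_\Omega E\,(Dw_i+D\pi_i).
\]
The term containing $D\pi_i$, and the integral over $\Omega\setminus B_i$, are $O(\mu^{1/2}\|E\|_1)$. The remainder in \eqref{Eloc} contributes $O(\mu\beta^2+\mu^3)$ if $D=D_{i0}$, and $O(\beta^2+\mu^3|\log\mu|)$ if $D=\nabla_{\zeta_i}$. We are left with $-\int\chi_iR_i\,D(w_i^5)$.

For $D=\nabla_{\zeta_i}$ we integrate by parts. Since $\int f_i\nabla\rho_i=0$ by symmetry, \eqref{mvp} gives
\[
-\int\chi_iR_i\nabla_{\zeta_i}w_i^5=-\int f_i\nabla R_i+O(\mu^3)=-m_i\nabla h_i(\zeta_i)+O(\mu^3).
\]
Now \eqref{e2} follows from \eqref{hi}.

For $D=D_{i0}$, formulas \eqref{mvp}, \eqref{rho} and \eqref{hi} give
\[
-\int R_iD_{i0}f_i=(M_\lambda m)_i\,D_{i0}m_i+\frac\lambda{16\pi}D_{i0}\iint|x-y|\,w_i^5(x)w_i^5(y)\,dx\,dy+O(\mu^3).
\]
To compute the double integral, let $U=w_{1,0}$ and $F=|\cdot|*U^5$. Then $\Delta F=8\pi U$ and $F(0)=8\pi\alpha$, so $(rF)'=8\pi\alpha\sqrt{1+r^2}$. Therefore
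\[
\int_{\R^3}FU^5=4\pi\alpha\int_0^\infty(rF)'(1+r^2)^{-3/2}\,dr=16\pi^3\alpha^2,
\]
and the double integral equals $16\pi^3\alpha^2\mu_i^2$. We obtain
\[
D_{i0}[J_\lambda(V)]=a_1\Lambda_i\Bigl(M_\lambda\Lambda+\frac\lambda4\Lambda^3\Bigr)_i+O(\mu^{3/2}\beta+\mu^3|\log\mu|).
\]
This is \eqref{e1}, because $2D_{i0}=\Lambda_i\partial_{\Lambda_i}$.
\end{proof}

\section{The linear and nonlinear problems}\label{sec:lin}

\noindent
Let $\mathcal L=-\Delta-\lambda-5V^4$ and $Y_{il}=w_i^4D_{il}w_i$, for $1\le i\le k$ and $0\le l\le3$. The functions $Y_{il}$ and $D_{jm}Y_{il}$ are bounded in $L^{6/5}$, and $D_{il}V$ is bounded in $H^1_0$. Differentiating the equation for $V$ gives
\begin{equation}\label{LDV}
\mathcal L(D_{il}V)=-D_{il}E .
\end{equation}
By \eqref{pi} and scaling, there are constants $\gamma_l>0$ such that, as $\mu\to0$,
\begin{equation}\label{gram}
\int_\Omega Y_{jm}D_{il}V=\gamma_l\,\delta_{ij}\delta_{lm}+o(1).
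\end{equation}
Let $\mathcal H$ be the space of $\phi\in H_0^1(\Omega)$ with $\int Y_{il}\phi=0$ for all $i,l$. It does not depend on $\lambda$.

\begin{lemma}\label{lem:lin}
For every $h\in H^{-1}(\Omega)$ there is a unique $(\phi,c)\in\mathcal H\times\R^{4k}$ with $\mathcal L\phi=h+\sum c_{il}Y_{il}$. It satisfies $\|\phi\|+|c|\le C\|h\|_{H^{-1}}$.
\end{lemma}

\begin{proof}
By the Fredholm alternative it is enough to prove the estimate. Testing with $D_{il}V$ and using \eqref{err}, \eqref{LDV} and \eqref{gram}, we get $|c|\le C(\|h\|_{H^{-1}}+\mu\|\phi\|)$.

Suppose that $\mu\to0$, $h\to0$ and $\|\phi\|=1$ along a sequence. Then $c\to0$. Any weak limit of $\mu_i^{1/2}\phi(\zeta_i+\mu_i\,\cdot)$ in $\dot H^1(\R^3)$ solves $-\Delta\tilde\phi=5U^4\tilde\phi$. The solutions of this equation are spanned by the four parameter derivatives of the bubble \cite{Rey}, so the orthogonality conditions force $\tilde\phi=0$. Since $U^4\in L^{3/2}$, it follows that $\int V^4\phi^2\le C\sum_i\int w_i^4\phi^2\to0$. Testing with $\phi$ now gives $\int(|\nabla\phi|^2-\lambda\phi^2)\to0$, which contradicts \eqref{adm}.
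\end{proof}

\begin{lemma}\label{lem:nonlin}
There is $r_0>0$ such that the equation
\begin{equation}\label{proj}
J_\lambda'(V+\phi)=\sum c_{il}Y_{il}
\end{equation}
has a unique solution $(\phi,c)\in\mathcal H\times\R^{4k}$ with $\|\phi\|\le r_0$. This solution is $C^1$ in $(\lambda,\Lambda,\zeta)$, and $\|\phi\|+|c|\le C\mu^{1/2}\beta$. If $c=0$, then $V+\phi$ solves $(\wp_\lambda)$ and equals $\sum_iw_i+O(\mu^{1/2})$ in $L^\infty\cap H^1$.
\end{lemma}

\begin{proof}
The equation reads $\mathcal L\phi=E+\mathcal N(\phi)+\sum c_{il}Y_{il}$, where
\[
\mathcal N(\phi)=(V+\phi)_+^5-V^5-5V^4\phi .
\]
On the unit ball, $\|\mathcal N(\phi)-\mathcal N(\phi')\|_{6/5}\le C(\|\phi\|+\|\phi'\|)\|\phi-\phi'\|$. Existence, uniqueness and the bound follow from Lemma~\ref{lem:lin}, \eqref{err} and the contraction principle. The implicit function theorem gives the $C^1$ dependence.

Let $c=0$. Then $V+\phi$ is a nonzero critical point of $J_\lambda$. Extend $\phi$ by zero and put $\tilde\phi=\mu^{1/2}|\phi(\mu\,\cdot)|$. Since $|E|\le C\mu^{-3/2}$ and $V\le C\mu^{-1/2}$,
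\[
-\Delta\tilde\phi\le C(1+\tilde\phi^4)\tilde\phi+C\mu\quad\text{in }\R^3,\qquad\|\tilde\phi\|_{L^6(\R^3)}\le C\mu .
\]
The coefficient $\tilde\phi^4$ is small in $L^{3/2}$, so Moser iteration on unit balls gives $\tilde\phi\le C\mu$. Thus $|\phi|\le C\mu^{1/2}$, and we conclude by \eqref{pi}.
\end{proof}

\section{The reduced functional}\label{sec:red}

\noindent
With $\phi$ as in Lemma~\ref{lem:nonlin}, we set $I(\lambda,\Lambda,\zeta)=J_\lambda(V+\phi)$.

\begin{prop}\label{prop:red}
We have $c=0$ if and only if $\nabla_\Lambda I=0$ and $\nabla_\zeta I=0$. In that case $\partial_\lambda I=-\frac12\int(V+\phi)^2$. For all parameters, \eqref{e1} and \eqref{e2} hold with $I$ in place of $J_\lambda(V)$, and
\begin{equation}\label{e3}
\partial_\lambda I=a_1\Lambda^T\partial_\lambda M_\lambda\,\Lambda+O(\mu^{3/2}).
\end{equation}
\end{prop}

\begin{proof}
Let $D=D_{il}$. Differentiating the orthogonality conditions gives $\int Y_{jm}D\phi=-\int\phi\,DY_{jm}=O(\|\phi\|)$. Hence
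\[
DI=\sum c_{jm}\Bigl(\int Y_{jm}DV+O(\|\phi\|)\Bigr),
\]
and the first claim follows from \eqref{gram}. By Taylor's formula and \eqref{LDV}, we also have
\begin{align*}
DI&=J_\lambda'(V+\phi)[DV]+O(|c|\,\|\phi\|)\\
&=D[J_\lambda(V)]-\int\phi\,DE+O(\mu\beta^2).
\end{align*}
By \eqref{err}, $DI-D[J_\lambda(V)]$ is $O(\mu^{3/2}\beta)$ for $l=0$ and $O(\mu\beta^2)$ for $l\ge1$. After division by $\Lambda_i$ and $\mu_i$ respectively, these terms are within the errors in \eqref{e1} and \eqref{e2}.

Since $\partial_\lambda\phi\in\mathcal H$,
\[
\partial_\lambda I=-\frac12\int(V+\phi)^2+\sum c_{jm}\int Y_{jm}\partial_\lambda V .
\]
For $y\in B_i$ we have $\|G_\lambda(\cdot,y)-G_\lambda(\cdot,\zeta_i)\|_2\le C|y-\zeta_i|^{1/2}$. Therefore
\[
V=4\pi\alpha\sum_i\Lambda_iG_\lambda(\cdot,\zeta_i)+O(\mu)\quad\text{in }L^2,
\]
and $\partial_\lambda V=(-\Delta-\lambda)^{-1}V$ is $O(\mu^{1/2})$ in $H_0^1$. As $\|\phi\|+|c|\le C\mu$, formula \eqref{e3} follows from \eqref{Mdot}.
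\end{proof}

The reduction captures every concentrating sequence. We omit the index of the sequence in the next statement.

\begin{lemma}\label{lem:nec}
Suppose that a sequence of solutions concentrates at $\zeta^0$. Then its parameters can be chosen so that
\begin{equation}\label{nec}
M_\lambda(\zeta)\Lambda+\frac\lambda4\Lambda^3=o(\mu^{3/2}),\qquad\Lambda^T\nabla_\zeta M_\lambda(\zeta)\Lambda=o(\mu^2).
\end{equation}
In particular $\lambda\to\ell(\zeta^0)$, $\Lambda/|\Lambda|\to v(\zeta^0)$ and $\nabla\ell(\zeta^0)=0$. If $\Omega$ and the solutions are invariant under the rotations about an axis containing all the $\zeta_i^0$, then the $\zeta_i$ can be taken on that axis.
\end{lemma}

\begin{proof}
Let $(\bar\mu_i,\bar\zeta_i)$ be the given parameters. They satisfy \eqref{adm} for a small $\delta$, and $\|u-V\|\to0$ by \eqref{pi}. Put $\mu_i=\bar\mu_i(1+\theta_{i0})$ and $\zeta_{i,l}=\bar\zeta_{i,l}+\bar\mu_i\theta_{il}$, and consider the map
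\[
\theta\mapsto\Bigl(\int Y_{il}(u-V)\Bigr)_{i,l}.
\]
Its value at $0$ tends to zero, its differential at $0$ tends to an invertible matrix by \eqref{gram}, and its second derivatives are bounded. So it has a unique zero in a fixed small ball, and this zero tends to $0$.

For these parameters, uniqueness in Lemma~\ref{lem:nonlin} gives $u-V=\phi$ and $c=0$. By Proposition~\ref{prop:red}, the right-hand sides of \eqref{e1} and \eqref{e2}, written for $I$, vanish. The first equation gives $\beta\le C\mu^{3/2}$, and \eqref{nec} follows. Every limit of $\Lambda/|\Lambda|$ is then a positive null vector of $M_{\lambda_0}(\zeta^0)$. Together with \eqref{gradell}, this proves the second assertion.

In the symmetric case, $w_{\bar\mu_i,\bar\zeta_i}$ and its image under the rotation by $\pi$ differ by $o(1)$ in $L^6$. Hence $\bar\zeta_i$ lies within $o(\bar\mu_i)$ of the axis and may be replaced by its projection. The zero $\theta$ is then invariant under rotations, by uniqueness.
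\end{proof}

\section{Critical configurations}\label{sec:crit}

\noindent
We call a compact set $N$ a \emph{block} for a smooth vector field if every orbit through a point of $\partial N$ leaves $N$ in arbitrarily short positive or negative time. We use the following facts about the Conley index \cite{C,CE,CZ}.
\begin{itemize}
\item An isolated invariant set is the maximal invariant set of arbitrarily small blocks. Its index is the pointed homotopy type of $N/N^-$ for any index pair $(N,N^-)$. The index of the empty set is trivial.
\item The index is unchanged under a homotopy of vector fields for which $N$ remains a block. For a product flow it is the smash product of the indices.
\item If the index has nontrivial rational homology, then so does the index of some member of any Morse decomposition.
\end{itemize}

\begin{lemma}\label{lem:pers}
Let $N$ be a block for $-\nabla\ell$ whose maximal invariant set is an essential component. Let $\mathcal D_1,\dots,\mathcal D_s$ be closed Euclidean balls centered at $0$, and let $\epsilon_j=\pm1$. Suppose that $\Psi(\zeta,y_1,\dots,y_s)$ is $C^1$ near $\widehat N=N\times\mathcal D_1\times\dots\times\mathcal D_s$ and satisfies, on $\widehat N$,
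\[
\nabla_\zeta\Psi\cdot\nabla\ell>0\ \text{ if }\zeta\in\partial N,\qquad\epsilon_j\,y_j\cdot\nabla_{y_j}\Psi>0\ \text{ if }y_j\in\partial\mathcal D_j .
\]
Then $\Psi$ has a critical point in $\widehat N$.
\end{lemma}

\begin{proof}
Suppose not, and let $X^0=(\nabla\ell,\epsilon_1y_1,\dots,\epsilon_sy_s)$. Each of the faces $\{\zeta\in\partial N\}$ and $\{y_j\in\partial\mathcal D_j\}$ corresponds to one component of $X^0$.

Near a point $P\in\partial\widehat N$, take the field that keeps the components of $X^0$ corresponding to the faces through $P$ and has all other components zero. Near an interior point $P$, take the constant field $\nabla\Psi(P)$. Choose each neighborhood so small that $\Psi$ has positive derivative along the local field, and that its closure misses the faces not containing $P$. A finite partition of unity gives a smooth field $X^1$ with $d\Psi(X^1)>0$ on $\widehat N$. Near each face, the corresponding components of $X^1$ and $X^0$ agree.

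It follows that $\widehat N$ is a block for all convex combinations of $-X^0$ and $-X^1$. The index for $-X^0$ is an iterated suspension of the index of the essential component, so it is nontrivial. Hence $-X^1$ has a full orbit in $\widehat N$. But $\Psi$ decreases at a uniform rate along this orbit, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Fix a block $N$ with maximal invariant set $K$. Apply the Gram--Schmidt process to $v(\lambda,\zeta)$ and the last $k-1$ coordinate vectors. This gives a smooth family of isometries $P(\lambda,\zeta)$ from $\R^{k-1}$ onto $v(\lambda,\zeta)^\perp$. We change variables by
\[
\Lambda=\sqrt t\,\bigl(v(\lambda,\zeta)+P(\lambda,\zeta)y\bigr),\qquad\tilde I(\lambda,\zeta,t,y)=I(\lambda,\Lambda,\zeta).
\]
If $k=1$, the variable $y$ is absent. Put $s=\lambda-\ell(\zeta)$ and $\varrho=t+|s|+|y|$.

For $\zeta\in N$ and small $\varrho$, condition \eqref{adm} holds with a fixed $\delta$. Moreover $\sigma=-qs+O(s^2)$ and $\beta\le C\sqrt t\,\varrho$. As $\varrho\to0$, Proposition~\ref{prop:red} gives
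\[
\nabla_\Lambda I=2a_1\sqrt t\,\Bigl(\sigma v+M_\lambda Py+\frac{\lambda t}4v^3+o(t)\Bigr).
\]
The matrix $M_\lambda$ is uniformly positive on $v^\perp$. Using also \eqref{gradell}, \eqref{e2} and \eqref{e3}, we find, with some $c_0>0$,
\begin{align}
\partial_t\tilde I&=a_1\Bigl(-qs+\frac{\lambda pt}4+O(s^2+|y|^2)+o(t)\Bigr),\label{dt}\\
y\cdot\nabla_y\tilde I&\ge t|y|\,(c_0|y|-Ct),\label{dy}\\
\nabla_\zeta\tilde I&=a_1t\,\bigl(q\nabla\ell+O(\varrho)\bigr),\label{dz}\\
\partial_\lambda\tilde I&=a_1t\,\bigl(-q+O(\varrho+\sqrt t)\bigr).\label{dl}
\end{align}

\emph{Proof of (a).} Fix $\lambda=\lambda_0+\eps$. By the \L ojasiewicz inequality \cite{Lo} and compactness, there are $\vartheta\in(0,1)$ and $c_1>0$ such that
\begin{equation}\label{loj}
|\nabla\ell|\ge c_1|\ell-\lambda_0|^\vartheta\quad\text{on }N.
\end{equation}
The set $N_\eps=N\cap\{|\ell-\lambda_0|\le|\eps|/2\}$ is again a block with maximal invariant set $K$. Since $\nabla\ell\neq0$ on $\partial N$, we have $|\nabla\ell|\ge|\eps|^\vartheta/C$ on $\partial N_\eps$. Consider $\tilde I$ on the set
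\[
\zeta\in N_\eps,\qquad T^{-1}|\eps|\le t\le T|\eps|,\qquad|y|\le R|\eps| .
\]
Here $\frac12\le s/\eps\le\frac32$, so $s$ has the sign of $\lambda_0$. We choose $T$ large, then $R$ large, and then $|\eps|$ small.

By \eqref{dt}, $\lambda_0\partial_t\tilde I$ is negative at $t=T^{-1}|\eps|$ and positive at $t=T|\eps|$. By \eqref{dy}, $y\cdot\nabla_y\tilde I>0$ when $|y|=R|\eps|$. Since $\varrho=O(|\eps|)=o(|\eps|^\vartheta)$, formula \eqref{dz} gives $\nabla_\zeta\tilde I\cdot\nabla\ell>0$ when $\zeta\in\partial N_\eps$. After a translation in $t$, Lemma~\ref{lem:pers} provides a critical point. By Proposition~\ref{prop:red} and Lemma~\ref{lem:nonlin}, it yields a solution of the form \eqref{form}.

At the critical point, \eqref{dz} gives $\nabla\ell=O(|\eps|)$. Hence $\dist(\zeta,K)\to0$, and $\ell-\lambda_0=o(\eps)$ by \eqref{loj}. Then \eqref{dt} gives $t=4q\eps(1+o(1))/(\lambda_0p)$, which is the stated rate.

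\emph{Proof of (b).} Now $\lambda$ is an unknown. Let $\tau=\eps/(2a_1)$ and $\omega=\tau^{1/4}$. We replace $(\lambda,t)$ by variables $(a,b)$ through
\[
\lambda=\ell(\zeta)+\omega^2(b-a),\qquad t=\frac\tau{q(\zeta)}\bigl(1+\omega(a+b)\bigr).
\]
Consider $\Psi=\tilde I+a_1\tau\lambda$ for $\zeta\in N$, $|a|\le1$, $|b|\le1$ and $|y|\le\omega^2$. Here $\varrho=O(\omega^2)$, and \eqref{dt} and \eqref{dl} become
\[
\partial_t\tilde I=a_1q\omega^2\bigl(a-b+O(\omega^2)\bigr),\qquad\partial_\lambda\tilde I+a_1\tau=-a_1\tau\omega\bigl(a+b+O(\omega)\bigr).
\]
The chain rule and \eqref{dz} give
\begin{gather*}
\partial_a\Psi=a_1\tau\omega^3(2a+O(\omega)),\qquad\partial_b\Psi=a_1\tau\omega^3(-2b+O(\omega)),\\
\nabla_\zeta\Psi=a_1\tau(\nabla\ell+O(\omega)).
\end{gather*}
By \eqref{dy}, $y\cdot\nabla_y\Psi>0$ when $|y|=\omega^2$. Lemma~\ref{lem:pers} gives a critical point, at which $\nabla\ell=O(\omega)$. It is a critical point of $I+\eps\lambda/2$ in all the variables $(\lambda,\Lambda,\zeta)$. By Proposition~\ref{prop:red}, $u=V+\phi$ solves $(\wp_\lambda)$ and $\int u^2=-2\partial_\lambda I=\eps$.
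\end{proof}

\section{The case of a non-contractible domain}\label{sec:top}

\noindent
The function $\ell$ stays bounded when a single point approaches $\partial\Omega$, so we need some compactness there. Let $d(x)=\dist(x,\partial\Omega)$.

\begin{lemma}\label{lem:bdry}
Let $k\geq1$ and $a<b<\lambda_1$. There is $\delta_0>0$ with the following property. If $\ell(\zeta)\in[a,b]$ and $\epsilon=\min_id(\zeta_i)\le\delta_0$, then some $e=(e_1,\dots,e_k)\in\R^{3k}$ satisfies
\[
e\cdot\nabla\ell(\zeta)<0,\qquad e_i\cdot\nabla d(\zeta_i)>0\quad\text{whenever }d(\zeta_i)=\epsilon .
\]
\end{lemma}

\begin{proof}
Take any sequence with $\epsilon\to0$ and $\lambda=\ell(\zeta)\in[a,b]$. It suffices to find $e$ along a subsequence. We may assume that all the ratios $d(\zeta_i)/\epsilon$ and $|\zeta_i-\zeta_j|/\epsilon$ converge in $[0,\infty]$. Let $S$ be the set of $i$ for which $d(\zeta_i)/\epsilon$ is bounded. Put $e_i=\nabla d(\zeta_i)$ for $i\in S$, and $e_i=0$ otherwise.

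We show that every entry of $\partial_eM_\lambda(\zeta)$ with an index in $S$ is eventually negative. The other entries vanish, so the lemma then follows from \eqref{gradell} and the positivity of $v$.

Let $i\in S$. Dilate by $1/\epsilon$ about the boundary point nearest to $\zeta_i$, and rotate so that the domains converge to $\R^3_+=\{x_3>0\}$. We have $0<G_\lambda\le G_b\le C/|x-y|$, and hence $|H_\lambda|\le C/|x-y|$. By the mean value formula, the rescaled functions $\epsilon H_\lambda$ are locally bounded across the diagonal as well. Elliptic estimates show that any limit is harmonic in $x$, decays at infinity, and equals $\Gamma(x-y)$ on $\{x_3=0\}$. Thus
\[
\epsilon H_\lambda\to\Gamma(x-\bar y)\quad\text{in }C^1_{\rm loc}(\R^3_+\times\R^3_+),
\]
where $\bar y$ is the mirror image of $y$. Note that $(\partial_{x_3}+\partial_{y_3})\Gamma(x-\bar y)<0$. So if $|\zeta_i-\zeta_j|/\epsilon$ is bounded, which forces $j\in S$, then
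\begin{equation}\label{dH}
|H_\lambda(\zeta_i,\zeta_j)|\le C/\epsilon,\qquad\partial_e[H_\lambda(\zeta_i,\zeta_j)]\le-\epsilon^{-2}/C .
\end{equation}
Taking $j=i$ settles the diagonal entries.

Next let $j\ne i$ with $|\zeta_i-\zeta_j|/\epsilon$ bounded. Since $M_\lambda(\zeta)\ge0$, we have $G_\lambda(\zeta_i,\zeta_j)^2\le g_\lambda(\zeta_i)g_\lambda(\zeta_j)\le C\epsilon^{-2}$. With \eqref{dH}, this gives $|\zeta_i-\zeta_j|\ge\epsilon/C$. As $|e_i-e_j|\le C|\zeta_i-\zeta_j|$, we get $\partial_e[\Phi_\lambda(\zeta_i-\zeta_j)]=O(1/\epsilon)$. Hence $\partial_e[G_\lambda(\zeta_i,\zeta_j)]>0$ by \eqref{dH}.

Finally let $|\zeta_i-\zeta_j|/\epsilon\to\infty$. By the interior and boundary Harnack inequalities, the rescaled functions $G_\lambda(\cdot,\zeta_j)/G_\lambda(\zeta_i,\zeta_j)$ converge to a positive harmonic function on $\R^3_+$ that vanishes on the boundary. Such a function is a multiple of $x_3$, so $e_i\cdot\nabla_{\zeta_i}G_\lambda(\zeta_i,\zeta_j)>0$. The term containing $e_j$ is positive for the same reason if $j\in S$, and is zero otherwise.
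\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $H_n(\Omega;\Q)\ne0$. There are a smooth map $\Theta:\overline\Omega\to S^n$ and a closed oriented $n$-dimensional submanifold $Z\subset\Omega$ on which $\Theta$ has nonzero degree. For $n=1$, let $\Theta$ represent a nonzero class in $H^1(\overline\Omega;\mathbb Z)$. For $n=2$, let $\Theta$ be the radial projection from a point in a bounded component of $\R^3\setminus\overline\Omega$, and let $Z$ be the boundary of that component, pushed into $\Omega$.

Choose distinct points $P_1,\dots,P_k\in S^n$, write $P=(P_1,\dots,P_k)$, and put
\[
W=\{\zeta\in\Omega^k:\Theta(\zeta_i)=P_i\text{ for all }i\}.
\]
Set $\ell=-\infty$ on $\Omega^k\setminus\Omega_k^*$. By Lemma~\ref{lem:sep}, the map $\ell:\Omega^k\to[-\infty,\lambda_1)$ is continuous. Since $\Theta$ is Lipschitz, the same lemma gives $\inf_W\ell>-\infty$; for $k=1$ we simply have $\ell>0$. Also, $W$ meets $Z^k$. We claim that some essential component $K$ satisfies
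\begin{equation}\label{level}
\inf_W\ell\le\ell(K)\le\max_{Z^k}\ell .
\end{equation}

By Lemmas~\ref{lem:sep} and~\ref{lem:bdry}, the critical points with values in a compact subinterval of $(-\infty,\lambda_1)$ form a compact set. By analyticity this set has finitely many components. We can thus choose $a<\inf_W\ell$ and $b\in(\max_{Z^k}\ell,\lambda_1)$ so that all critical values in $[a,b]$ lie in the range \eqref{level}. Take $\delta<\delta_0$ so small that $X=\{x\in\Omega:d(x)\ge\delta\}$ contains $Z$, and put
\[
X^c=\{\zeta\in X^k:\ell\le c\},\qquad N=X^b\cap\{\ell\ge a\},\qquad N^-=N\cap\{\ell=a\},
\]
where $c\in\{a,b\}$. Then $N$ is a compact subset of $\Omega_k^*$.

Lemma~\ref{lem:bdry} and a partition of unity give a smooth field $e(\zeta)$ near $N$ with three properties. It equals $-\nabla\ell$ near the critical set. It satisfies $e\cdot\nabla\ell<0$ off that set. Finally, $e_i\cdot\nabla d(\zeta_i)>0$ at the points of $N$ where $d(\zeta_i)=\delta$. So $N$ is a block for $e$, and orbits leave it in forward time exactly through $N^-$. Hence $(N,N^-)$ is an index pair, and the index is $N/N^-=X^b/X^a$.

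The compact set $X^a$ misses $W$, so its image under $\Theta^k=\Theta\times\dots\times\Theta$ misses a small open ball around $P$ in $(S^n)^k$. Collapsing the complement of that ball to a point, we obtain maps
\[
Z^k\longrightarrow X^b/X^a\longrightarrow S^{nk}.
\]
Their composition has degree $\pm(\deg\Theta|_Z)^k\neq0$. Hence the index has nontrivial rational homology in degree $nk$. The components of the critical set in $N$ form a Morse decomposition, since $\ell$ is a strict Lyapunov function. One of them is therefore essential, which proves \eqref{level}.

For (a), choose the $P_i$ at mutual distances at least $k^{-1/n}/C$. The entries of any $\zeta\in W$ are then separated by a distance of the same order. On the other hand, among any $k\geq2$ points of $Z$ there are two within distance $Ck^{-1/n}$. Both bounds now follow from \eqref{level} and Lemma~\ref{lem:sep}.

For (b), take $Z=\Sigma$, fix $\Theta$ on $\overline{\Omega_0}$, and fix $\lambda\in(0,\lambda_1(\Omega_0))$. By domain monotonicity, $G_\lambda\le C/|x-y|$ with $C$ independent of $\Omega$. So the off-diagonal entries of $M_\lambda$ are bounded on $W$, and
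\[
g_\lambda(x)=g_0(x)-\lambda\int_\Omega G_0(x,\cdot)G_\lambda(x,\cdot)\ge g_0(x)-C.
\]
With $G_0$ extended by zero, the function $\Gamma(x-\cdot)-G_0(x,\cdot)$ is nonnegative and superharmonic in $\R^3$. Averaging it over the ball $B_R(x)$ of volume $2|\Omega|$ gives $g_0(x)\ge1/(8\pi R)$. If $|\Omega|$ is small, $M_\lambda$ is therefore positive definite on $W$, and $\inf_W\ell\ge\lambda>0$.
\end{proof}

\section{The case of a generic domain}\label{sec:gen}

\noindent
We recall Hadamard's formula. If the boundary moves with outward normal velocity $\dot h$, then $H_\lambda$ depends smoothly on the deformation, and its variation is
\begin{equation}\label{had}
\dot H_\lambda(x,y)=-\int_{\partial\Omega}\dot h\;\partial_\nu G_\lambda(\cdot,x)\,\partial_\nu G_\lambda(\cdot,y).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm3}(a)]
By Lemma~\ref{lem:nec} and Theorem~\ref{thm1}(b), it is enough to show that $\ell$ is a Morse function for all $k$ and a residual set of $h$. Fix $k$ and a closed ball $\mathcal D\subset(\R^3)_k^*$ with rational center and radius. Among the $h$ with $\mathcal D\subset\Omega_h^k$, those for which $\ell$ has a degenerate critical point in $\mathcal D$ form a relatively closed set. There are countably many pairs $(k,\mathcal D)$, so we only need to show that this set has empty interior.

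Fix such an $h$ and work in $\Omega_h$. By \eqref{gradell} and \eqref{had},
\[
\dot\ell(\zeta)=-\int_{\partial\Omega_h}\dot h\,(\partial_\nu\mathcal G_\zeta)^2,\qquad\mathcal G_\zeta=q^{-1/2}\sum_iv_i\,G_{\ell(\zeta)}(\cdot,\zeta_i).
\]
We claim that $\dot h\mapsto\nabla\dot\ell(\zeta)$ maps onto $\R^{3k}$ at every critical point $\zeta$. Let $e$ be orthogonal to the range. Since $\partial_\nu\mathcal G_\zeta<0$ by Hopf's lemma, the derivative $\partial_e\mathcal G_\zeta$ has zero Cauchy data on $\partial\Omega_h$. Since $\partial_e\ell=0$, there are constants $c_i$ such that
\[
\partial_e\mathcal G_\zeta=\sum_i\bigl(c_i+q^{-1/2}v_i\,e_i\cdot\nabla_{\zeta_i}\bigr)G_\lambda(\cdot,\zeta_i),\qquad\lambda=\ell(\zeta).
\]
By unique continuation this function vanishes away from the $\zeta_i$. Its leading singularities then force $e=0$, which proves the claim.

By compactness there are $h_1,\dots,h_m$ such that, for the domains given by $h+\sum s_jh_j$, zero is a regular value of $(s,\zeta)\mapsto\nabla_\zeta\ell$ near $\{0\}\times\mathcal D$. By the parametric form of Sard's theorem, for almost every small $s$ all critical points in $\mathcal D$ are nondegenerate.
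\end{proof}

\section{The case of a long tube}\label{sec:tube}

\noindent
Here we prove Theorem~\ref{thm3}(b). The obstruction is easiest to see for one bubble on an axis of symmetry with coordinate $z$. By \eqref{nec}, we need $g_\lambda(z)\approx-\lambda\mu/4$ and $\partial_zg_\lambda(z)=o(\mu)$. The first relation places $\lambda$ above $\ell(z)$ by an amount of order $\mu$. If $\ell'\ge0$ near the critical point and $\partial_\lambda\partial_zg_\lambda>0$, the second relation fails. We produce this situation with a small bump on a cylinder, and we hold $k-1$ much smaller bubbles at distant bumps.

Write $x=(x',x_3)$. Let $\nu_1<\nu_2<\dots$ be the radial Dirichlet eigenvalues of the unit disc, with normalized eigenfunctions $e_m$, and let $\kappa_m=\sqrt{\nu_m-\lambda}$ for $\lambda<\nu_1$. The cylinder $\{|x'|<1\}$ has the Green function
\begin{equation}\label{cyl}
G^{\rm cyl}_\lambda(x,0)=\sum_m\frac{e_m(0)e_m(x')}{2\kappa_m}\,e^{-\kappa_m|x_3|}.
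\end{equation}
Let $\gamma(\lambda)$ be its Robin function on the axis. We have $\gamma(0)>0$, and $\gamma'\le-e_1(0)^2/(4\kappa_1^3)$ by \eqref{Mdot}. Hence $\gamma$ has a unique zero $\lambda_*\in(0,\nu_1)$. We set
\[
q_*=-\gamma'(\lambda_*),\qquad\kappa=\kappa_1(\lambda_*),\qquad c_*=\frac{e_1(0)^2}{2\kappa}.
\]

For $\varphi\in C_c^\infty(\R)$ and small $\eta$, consider the tube $\{|x'|<1+\eta\varphi(x_3)\}$. It is the image of the cylinder under a diffeomorphism that is the identity near the axis and outside a compact set. Its Robin function at $(0,0,z)$ therefore has the form
\begin{equation}\label{F}
\gamma(\lambda)+\eta F^\varphi(\eta,\lambda,z),
\end{equation}
with $F^\varphi$ smooth. By \eqref{had}, $F^\varphi(0,\lambda,\cdot)=-S_\lambda*\varphi$, where
\[
S_\lambda(x_3)=2\pi\bigl(\partial_\nu G_\lambda^{\rm cyl}(x,0)\bigr)^2,\qquad|x'|=1.
\]
Let $S$ and $\dot S$ denote $S_\lambda$ and $\partial_\lambda S_\lambda$ at $\lambda_*$. To each $\varphi$ we associate $f=-S*\varphi$ and $\dot f=-\dot S*\varphi$.

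\begin{lemma}\label{lem:jets}
The numbers $f(0)$, $f'(0)$, $f''(0)$, $f'''(0)$ and $\dot f'(0)$ can be prescribed arbitrarily by the choice of $\varphi$.
\end{lemma}

\begin{proof}
We must show that $S,S',S'',S'''$ and $\dot S'$ are linearly independent. By \eqref{cyl}, as $z\to+\infty$ the first four are $O(e^{-2\kappa z})$, while $\dot S'$ is asymptotic to a nonzero multiple of $ze^{-2\kappa z}$. So a linear relation cannot involve $\dot S'$. A relation among the first four is excluded by taking the Fourier transform, since $S\ne0$.
\end{proof}

We fix $\varphi_a,\varphi_b,\varphi_c$ so that the associated functions satisfy
\begin{gather*}
f_a(0)=f_a'(0)=f_a''(0)=0,\qquad f_a'''(0)=2,\qquad\dot f_a'(0)=1,\qquad f_b'(0)=1,\\
f_c(0)=1,\qquad f_c'(0)=-2\kappa,\qquad f_c''(0)=0 .
\end{gather*}
For $|s|\le1$ and large $L$, put $\eta=L^{-2}$, $\varphi_1=\varphi_a+s\varphi_b$, and $\varphi_j=\varphi_c$ for $j\ge2$. Let $\Omega=\Omega_{L,s}$ be obtained from
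\[
\Bigl\{|x'|<1+\eta\sum_{j=1}^k\varphi_j(x_3-jL),\quad0\le x_3\le(k+1)L\Bigr\}
\]
by closing the ends smoothly with two fixed convex caps of revolution. We use the variables
\[
\lambda=\lambda_*+\eta\tau,\qquad\zeta_j=(0,0,jL+z_j),\qquad|\tau|\le1,\quad|z_j|\le1 .
\]
Since $\lambda_1(\Omega)\ge\nu_1-C\eta$, we have $\lambda\in(0,\lambda_1(\Omega))$. In the rest of the paper, $c$ and $C$ are positive constants independent of $L$ and $s$.

\begin{lemma}\label{lem:tube}
As $L\to\infty$, the following hold in $C^2$ with respect to $(\tau,z)$, uniformly in $s$:
\begin{align*}
e^{\kappa(j-i)L}G_\lambda(\zeta_i,\zeta_j)&\to c_*e^{-\kappa(z_j-z_i)}\qquad(i<j),\\
g_\lambda(\zeta_j)&=\gamma(\lambda)+\eta F^{\varphi_j}(\eta,\lambda,z_j)+O(e^{-cL}).
\end{align*}
\end{lemma}

\begin{proof}
We allow complex $\tau$ with $|\tau|\le2$, and we let the poles vary in fixed neighborhoods of their axial segments. By Cauchy's estimates and interior elliptic estimates, it is then enough to prove the corresponding uniform statements. The representation of $G_\lambda$ by the heat kernel gives $|G_\lambda|\le G_{\operatorname{Re}\lambda}$.

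The domain lies in the infinite cylinder of radius $1+C\eta$. It contains the cylinder of radius $1-C\eta$ over $0<x_3<(k+1)L$. Separate variables in both. The decay rate of the first mode is $\kappa+O(\eta)$, and $\eta L\to0$. The higher modes and the ends give relative errors $O(e^{-cL})$. For real $\tau$, domain monotonicity thus gives the first limit, with $c_*$ replaced by $e_1(x')e_1(y')/(2\kappa)$ off the axis. Vitali's theorem extends it to complex $\tau$.

For the second claim, let $h$ be the difference between the Green functions of $\Omega$ and of the tube $\{|x'|<1+\eta\varphi_j(x_3-jL)\}$, with a common pole near $\zeta_j$. It solves $\Delta h+\lambda h=0$ in $\Omega\cap\{|x_3-jL|<L/2\}$. It vanishes on the lateral boundary and is $O(e^{-cL})$ on the two ends. Fix $R>1$ with $\nu_1/R^2>\lambda_*$. By Kato's inequality and the maximum principle, $|h|\le Ce^{-cL}|e_1(x'/R)|$. The claim now follows from \eqref{F}.
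\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}(b)]
\emph{Step 1: the equations on the axis.} Let $\omega=c_*e^{-\kappa L}/\eta$ and $\xi_j=\omega^{j-1}y_j$, where $y_1=1$ and $y_2,\dots,y_k$ are close to $1$. We define functions of $X=(\tau,z_1,\dots,z_k,y_2,\dots,y_k)$ by
\[
\sA_j=\frac{(M_\lambda(\zeta)\xi)_j}{\eta\,\omega^{j-1}},\qquad\sB_j=\frac{\xi^T\partial_{z_j}M_\lambda(\zeta)\,\xi}{\eta\,\omega^{j-1}\xi_j}.
\]
By Lemma~\ref{lem:tube}, the terms containing $G_\lambda(\zeta_i,\zeta_j)$ are $O(\eta^{j-i-1})$ if $i<j$, and $O(e^{-cL})$ if $i>j$. Hence, in $C^1$,
\begin{equation}\label{AB1}
\begin{aligned}
\sA_1&=\eta^{-1}\gamma(\lambda)+F^{\varphi_1}(\eta,\lambda,z_1)+O(e^{-cL})\\
&=(f_a+sf_b)(z_1)-q_*\tau+o(1),\\
\sB_1&=\partial_zF^{\varphi_1}(\eta,\lambda,z_1)+O(e^{-cL})=(f_a+sf_b)'(z_1)+o(1),
\end{aligned}
\end{equation}
and, for $j\ge2$,
\begin{align*}
\sA_j&=(f_c(z_j)-q_*\tau)\,y_j-e^{-\kappa(z_j-z_{j-1})}y_{j-1}+o(1),\\
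\sB_j&=f_c'(z_j)\,y_j+2\kappa\,e^{-\kappa(z_j-z_{j-1})}y_{j-1}+o(1).
\end{align*}

Consider the map $\mathcal F(X)=(z_1,\sA_1,\dots,\sA_k,\sB_2,\dots,\sB_k)$. For $s=0$, its limit as $L\to\infty$ vanishes at the point $\tau=0$, $z=0$, $y=(1,\dots,1)$. The differential of the limit at this point is block triangular. The diagonal blocks are $1$, $-q_*$ and
\[
\frac{\partial(\sA_j,\sB_j)}{\partial(y_j,z_j)}=\begin{pmatrix}1&-\kappa\\-2\kappa&-2\kappa^2\end{pmatrix},\qquad j\ge2,
\]
and all are invertible. So for large $L$ and small $s$, the map $\mathcal F$ has an inverse on a fixed open cube around $0$. The inverse has uniformly bounded derivative and depends continuously on $s$. Put $\mathcal B=\sB_1\circ\mathcal F^{-1}$.

\emph{Step 2: the critical point.} Fix a small $r>0$ such that $f_a'(z)\ge z^2/2$, $f_b'\ge1/2$ and $\dot f_a'\ge1/2$ on $[-r,r]$. By \eqref{AB1},
\[
\mathcal B(z_1,0)=f_a'(z_1)+sf_b'(z_1)+o(1).
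\]
For a fixed small $s\neq0$ and large $L$, the minimum of this function over $[-r,r]$ has the sign of $s$. Hence there is $s=s_L\to0$ for which the minimum is zero, and it is attained at a point $z_1^0\to0$. We fix this $s$, so that
\begin{equation}\label{touch}
\mathcal B(z_1,0)\ge0\quad\text{for }|z_1|\le r,\qquad\mathcal B(z_1^0,0)=0 .
\end{equation}

Let $(\lambda_0,\zeta^0,\xi^0)$ correspond to $X^0=\mathcal F^{-1}(z_1^0,0)$. All the $\sA_j$ and $\sB_j$ vanish at $X^0$. Thus $\xi^0$ is a positive null vector of $M_{\lambda_0}(\zeta^0)$, which means that $\lambda_0=\ell(\zeta^0)$. The axial derivatives of $\ell$ vanish at $\zeta^0$ by \eqref{gradell}, and the transversal ones vanish by rotational symmetry. By Lemma~\ref{lem:ell}, conditions (i), (ii) and (iv) hold.

We also need the derivatives of $\mathcal B$. For variations $dX$ with $z_1\in[-r,r]$ fixed, \eqref{AB1} gives
\begin{align*}
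d\sA_1&=(-q_*+o(1))\,d\tau+O(e^{-cL})|dX|,\\
d\sB_1&=\eta\,(\dot f_a'(z_1)+o(1))\,d\tau+O(e^{-cL})|dX| .
\end{align*}
Consequently, for large $L$,
\begin{equation}\label{dB}
\frac{\partial\mathcal B}{\partial\sA_1}\le-\frac\eta{4q_*},\qquad\Bigl|\frac{\partial\mathcal B}{\partial\sA_j}\Bigr|+\Bigl|\frac{\partial\mathcal B}{\partial\sB_j}\Bigr|\le Ce^{-cL}\quad(j\ge2).
\end{equation}

\emph{Step 3: nonexistence.} Fix a large $L$ and suppose that a sequence of solutions concentrates at $\zeta^0$. From now on, $o(\cdot)$ refers to this sequence. The domain is symmetric about every plane through the axis, and convex in the direction normal to that plane. By the method of moving planes \cite{GNN,BeN}, the solutions are invariant under rotations about the axis.

Lemma~\ref{lem:nec} therefore gives parameters on the axis that satisfy \eqref{nec}. Taking $\xi=\Lambda/\Lambda_1$, we obtain points $X\to X^0$ at which
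\[
\sA_j=-\frac{\lambda\,\mu_jy_j}{4\eta}+o(\mu_1),\qquad\sB_j=o(\mu_1),\qquad j=1,\dots,k .
\]
Here $\mu_j=\xi_j^2\mu_1\le\mu_1$. By \eqref{touch}, \eqref{dB} and the mean value theorem,
\[
o(\mu_1)=\sB_1=\mathcal B(\mathcal F(X))\ge\Bigl(\frac{\lambda_0}{16q_*}-C\eta^{-1}e^{-cL}-o(1)\Bigr)\mu_1 .
\]
Since $\lambda_0$ is close to $\lambda_*>0$ and $\eta^{-1}=L^2$, this is a contradiction when $L$ is large.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} A. Bahri, J.-M. Coron, \emph{On a nonlinear elliptic equation involving the critical Sobolev exponent: the effect of the topology of the domain}, Comm. Pure Appl. Math. 41 (1988), 253--294.

\bibitem{BLR} A. Bahri, Y.Y. Li, O. Rey, \emph{On a variational problem with lack of compactness: the topological effect of the critical points at infinity}, Calc. Var. Partial Differential Equations 3 (1995), 67--93.

\bibitem{BMP} T. Bartsch, A.M. Micheletti, A. Pistoia, \emph{The Morse property for functions of Kirchhoff--Routh path type}, arXiv:1708.09315.

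\bibitem{BeN} H. Berestycki, L. Nirenberg, \emph{On the method of moving planes and the sliding method}, Bol. Soc. Brasil. Mat. 22 (1991), 1--37.

\bibitem{BN} H. Brezis, L. Nirenberg, \emph{Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents}, Comm. Pure Appl. Math. 36 (1983), 437--477.

\bibitem{C} C. Conley, \emph{Isolated invariant sets and the Morse index}, CBMS Regional Conference Series 38, Amer. Math. Soc., 1978.

\bibitem{CE} C. Conley, R. Easton, \emph{Isolated invariant sets and isolating blocks}, Trans. Amer. Math. Soc. 158 (1971), 35--61.

\bibitem{CZ} C. Conley, E. Zehnder, \emph{Morse-type index theory for flows and periodic solutions for Hamiltonian equations}, Comm. Pure Appl. Math. 37 (1984), 207--253.

\bibitem{DDM} M. del Pino, J. Dolbeault, M. Musso, \emph{The Brezis--Nirenberg problem near criticality in dimension 3}, J. Math. Pures Appl. 83 (2004), 1405--1456.

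\bibitem{DFM} M. del Pino, P. Felmer, M. Musso, \emph{Two-bubble solutions in the super-critical Bahri--Coron's problem}, Calc. Var. Partial Differential Equations 16 (2003), 113--145.

\bibitem{DKM} M. del Pino, M. Kowalczyk, M. Musso, \emph{Singular limits in Liouville-type equations}, Calc. Var. Partial Differential Equations 24 (2005), 47--81.

\bibitem{D} O. Druet, \emph{Elliptic equations with critical Sobolev exponents in dimension 3}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 19 (2002), 125--142.

\bibitem{DL} O. Druet, P. Laurain, \emph{Stability of the Poho\v zaev obstruction in dimension 3}, J. Eur. Math. Soc. 12 (2010), 1117--1149.

\bibitem{GNN} B. Gidas, W.-M. Ni, L. Nirenberg, \emph{Symmetry and related properties via the maximum principle}, Comm. Math. Phys. 68 (1979), 209--243.

\bibitem{KL} T. K\"onig, P. Laurain, \emph{Multibubble blow-up analysis for the Brezis--Nirenberg problem in three dimensions}, arXiv:2208.12337.

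\bibitem{Lo} S. \L ojasiewicz, \emph{Ensembles semi-analytiques}, IHES notes, 1965.

\bibitem{LZZ} Z. Lv, X. Zeng, H.-S. Zhou, \emph{Existence and local uniqueness of multi-spike solutions for Br\'ezis--Nirenberg problem with prescribed mass}, arXiv:2505.14168.

\bibitem{MRV} G. Mancini, G.M. Rago, G. Vaira, \emph{Existence of positive solutions for a class of almost critical problems on an annulus}, arXiv:2512.19209.

\bibitem{MiP} A.M. Micheletti, A. Pistoia, \emph{Non degeneracy of critical points of the Robin function with respect to deformations of the domain}, arXiv:1303.6530.

\bibitem{MP1} M. Musso, A. Pistoia, \emph{Multispike solutions for a nonlinear elliptic problem involving the critical Sobolev exponent}, Indiana Univ. Math. J. 51 (2002), 541--579.

\bibitem{MP2} M. Musso, A. Pistoia, \emph{Double blow-up solutions for a Brezis--Nirenberg type problem}, Commun. Contemp. Math. 5 (2003), 775--802.

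\bibitem{MS} M. Musso, D. Salazar, \emph{Multispike solutions for the Brezis--Nirenberg problem in dimension three}, J. Differential Equations 264 (2018), 6663--6709; arXiv:1708.01331.

\bibitem{PRV} A. Pistoia, G.M. Rago, G. Vaira, \emph{Multi-bubble solutions for the Brezis--Nirenberg problem in four dimensions}, arXiv:2505.24387.

\bibitem{Rey} O. Rey, \emph{The role of the Green's function in a nonlinear elliptic equation involving the critical Sobolev exponent}, J. Funct. Anal. 89 (1990), 1--52.

\end{thebibliography}

\end{document}
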